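# Sharp threshold for the Imry-Ma state induced by "random local anisotropy" defects of arbitrary strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how anisotropic the distribution of the easy axes of "random local anisotropy" defects can be before the Imry-Ma ground state is lost. For the X-Y model in the phase (vortex-free) description we prove upper and lower bounds of the same order, for defects of any strength $K$ and concentration $c$ such that the threshold is small. The threshold is of order $[1/K+\ln(e/c)]^{-1}$ in two dimensions and $c\min(K,1)^3$ in three. Far above it the spins align with the global easy axis. Far below it the quadrupolar order parameter tends to zero, and in two dimensions so does the magnetization. In particular, the two-dimensional threshold, previously estimated to be independent of concentration, vanishes as $c\to0$. For weak defects the loss of quadrupolar order is also proved in the lattice $O(n)$ model with any $n\ge2$.

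## 1. Introduction

Imry and Ma [1] argued that below four dimensions an arbitrarily weak random field destroys the long-range order of a continuous order parameter. The same argument is commonly applied to magnets with random easy axes [2].

Berzin, Morosov and Sigov [3] observed that an anisotropic distribution of the axes creates a global anisotropy which competes with this effect. Let $\varepsilon$ be the degree of anisotropy of the distribution, $c$ the concentration of defects, and $K$ their strength in units of the exchange integral. By comparing two energy estimates they obtained a necessary condition for the Imry-Ma state, which amounts to

$$\varepsilon\lesssim cK^3\quad(d=3),\qquad \varepsilon\lesssim K\quad(d=2).\tag{1}$$

Their later study of two-dimensional systems [4] stresses that the second bound does not involve $c$.

The Imry-Ma argument was made rigorous by Aizenman and Wehr [5], and quantitative, for Gaussian disorder, by Dario, Harel and Peled [6]. These theorems control the quantity to which the disorder couples. For random axes that is the quadrupole moment, not the magnetization. Order caused by an anisotropic random *field* has been proved by Crawford and Ruszel [7].

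For elastic media, the competition of disorder with a uniform periodic potential has been studied by the renormalization group [8]. Dilute strong impurities in three dimensions were considered by Okamoto and Millis [9].

Our aim is to replace the one-sided estimate (1) by a two-sided theorem that does not require weak defects. The threshold turns out to be

$$\varepsilon_*=\begin{cases}g,&d=2,\\ cg^3,&d=3,\end{cases}\qquad \frac1g=\frac1K+\begin{cases}\ln(e/c),&d=2,\\ 1,&d=3.\end{cases}\tag{2}$$

The precise statements are Theorem 1 in Section 4 and Theorem 2 in Section 5.

Several ideas in the proofs are borrowed:

- Shifting the phase together with the disorder, followed by a concentration inequality, is the method of Dembin, Elboim, Hadas and Peled [10].
- Paying relative entropy for a tilt of the disorder is the method of smoothing inequalities [11].
- Cancelling a linear term between two opposite rotations goes back to Pfister [12].

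## 2. Energy of a system of classical spins

Consider a periodic lattice with $V=N^d$ sites, where $d=2$ or $3$. Each site belongs to the set $D$ of defects independently with probability $c$. The easy axes $\mathbf n_l$ are independent, with a density $\rho\ge1-\varepsilon$ relative to the isotropic distribution. For unit $n$-component spins the energy is

$$H=\frac12\sum_{\langle xy\rangle}|\mathbf S_x-\mathbf S_y|^2+K\sum_{l\in D}\left[1-(\mathbf S_l\cdot\mathbf n_l)^2\right].\tag{3}$$

In Ref. [3] the exchange term is replaced by the gradient energy of a continuous order parameter. For $n=2$, with spin angles $\theta_x\in\mathbb R$ and axis angles $\alpha_l$, the lattice form of this description is the *phase model*

$$H=\frac12\|\nabla\theta\|^2+K\sum_{l\in D}\sin^2(\theta_l-\alpha_l),\qquad \|\nabla\theta\|^2=\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2.\tag{4}$$

It contains no vortices.

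For a unit vector $\mathbf e$ put $P_{\mathbf e}(\mathbf S)=n(\mathbf S\cdot\mathbf e)^2-1$. The magnetization and the quadrupolar order parameter are

$$m=\Big|\frac1V\sum_x\mathbf S_x\Big|,\qquad q=\max_{\mathbf e}\frac1{(n-1)V}\sum_xP_{\mathbf e}(\mathbf S_x).$$

We first let $N\to\infty$ and then move along any sequence of parameters $(K,c,\varepsilon)$ with $\varepsilon_*\to0$. Limits and $o(1)$ refer to this sequence. An order parameter "tends to 0" if the disorder average of its maximum over all ground states does so. It "tends to 1" if the average of its minimum does so. Constants in $\lesssim$ and $\asymp$ depend only on $d$, $n$ and, in $L^p$ estimates, on $p$.

Put $\sigma^2=cg^2$ and $L=\sigma^{-2/(4-d)}$. Then

$$\sigma L^{-d/2}=L^{-2}=cg\,\varepsilon_*,\qquad cL^d=\varepsilon_*^{-2}.\tag{5}$$

We shall add auxiliary uniform fields $-h\sum_x\mathbf S_x\cdot\mathbf e$ or $-s\sum_xP_{\mathbf e}(\mathbf S_x)$ to the energy. We write $\lambda=\max(|h|,|s|,\varepsilon cg)$, and always have $\lambda\lesssim cg$. The minimum of the energy is denoted by $F$.

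A strong defect acts on distant spins only through the elastic deformation around it. In the phase model this deformation can be eliminated exactly. Set

$$r_0=\lfloor c^{-1/2}\varepsilon_*^{2}\rfloor\ \ (d=2),\qquad r_0=\lfloor c^{-1/3}\varepsilon_*^{1/6}\rfloor\ \ (d=3).$$

If $r_0\le1$, then $c>g^4/4$ for $d=2$ and $g<2\varepsilon_*^{1/6}$ for $d=3$, so $K/g\to1$. In this case we put $r_0=1$, $D'=D$, $a_l(\theta)=\theta_l$ and $\Psi=K\sin^2$.

If $r_0\ge2$, then $cr_0^d\to0$. Let $D'$ consist of the defects with no other defect within sup-distance $2r_0$. Let $Q_l=\{x:|x-l|_\infty<r_0\}$, and let $a_l(\theta)$ be the value at $l$ of the harmonic function in $Q_l$ that equals $\theta$ outside. Finally, let $G$ be the Dirichlet Green function of $Q_l$ at $(l,l)$, and put

$$\Psi(a)=\min_t\left[\frac{(t-a)^2}{2G}+K\sin^2t\right].$$

In both cases $D'$ has density $c'=c(1-o(1))$, and

$$L/r_0\lesssim g^{-3}\ \ (d=2),\qquad g/r_0\lesssim\varepsilon_*^{1/6}\ \ (d=3).\tag{6}$$

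The *reduced model* has the energy

$$\frac12\|\nabla\theta\|^2+\sum_{l\in D'}\Psi\big(a_l(\theta)-\alpha_l\big)+K\sum_{l\in D''}\sin^2(\theta_l-\alpha_l)+\text{field term}.\tag{7}$$

For $d=2$ the set $D''$ is empty. For $d=3$ it is $D\setminus D'$; its axes are made isotropic, and we write $a_l(\theta)=\theta_l$ for $l\in D''$.

**Lemma 1.**

(a) The mean ground-state energies of the phase model and the reduced model, in the same field, differ by $o(\lambda+L^{-2})V$.

(b) In the reduced model a change of one axis changes $F$ by $\lesssim g$.

(c) The maximum and the Lipschitz constant of $\Psi$ are $\lesssim g$, and $\psi:=-\pi^{-1}\int_0^\pi\Psi(t)\cos2t\,dt\asymp g$.

*Proof.* Only $r_0\ge2$ needs an argument. Inserting a defect raises $F$ by at most $\min(K,C)$. Indeed, at the minimizer without it the energy is stationary in $\theta_l$ and has a bounded second derivative, and $\theta_l$ need move by at most $\pi/2$.

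For $d=2$, deleting $D\setminus D'$ therefore changes the mean energy per site by $\lesssim c^2r_0^2\le g^2L^{-2}$. For $d=3$, making these axes isotropic changes it by $\lesssim\varepsilon g\,c^2r_0^3=o(\lambda)$. Switching the field off in the cubes $Q_l$ changes it by $\lesssim\lambda cr_0^d$ in either model.

After these changes the two minima coincide, because prescribing $\theta_l=t$ adds exactly $(t-a_l)^2/2G$ to the minimal exchange energy in $Q_l$. This proves (a). It also proves (b) for $l\in D''$; for $l\in D'$, (b) follows from (c).

We have $G\asymp1$ for $d=3$ and $G=(2\pi)^{-1}\ln r_0+O(1)$ for $d=2$ [13]. Hence $1/K+G\asymp1/g$. Comparing $\sin^2t$ with $\operatorname{dist}(t,\pi\mathbb Z)^2$ gives $\Psi(a)\asymp g\operatorname{dist}(a,\pi\mathbb Z)^2$. Also $\Psi''\le\min(1/G,2K)\lesssim g$ as a distribution, so $|\Psi'|\lesssim g$ by periodicity.

For $a\in[0,\pi/2]$ the minimizing $t$ can be taken in $[0,a]$. Using $\min(t,a')$ as a trial value at $a'<a$ shows that $\Psi$ is nondecreasing there. Thus $0\le\Psi'\lesssim g$ and $\int_0^{\pi/2}\Psi'\asymp g$, so $\psi=\pi^{-1}\int_0^{\pi/2}\Psi'\sin2t\,dt\asymp g$. ∎

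All order parameters will be bounded through differences of ground-state energies. By Lemma 1(a) we may estimate these differences in the reduced model, and we do so from now on.

## 3. Imry-Ma disordered state

The origin of (2) is now clear at the heuristic level. A region of size $R$ gains an energy $\sigma R^{-d/2}$ per site by following the axes and pays $R^{-2}$ in exchange. These balance at $R=L$. The global anisotropy $\varepsilon cg$ reaches $L^{-2}$ at $\varepsilon=\varepsilon_*$.

In this section we turn the gain into a proof. We treat together the reduced model and the model (3) with $K\asymp g$. Write $u_x$ for $\theta_x$ or $\mathbf S_x$, and $\hat u_l$ for $a_l(\theta)$ or $\mathbf S_l$. In the model (3), $D'=D$ and $c'=c$.

Denote the energy of a defect in $D'$ by $\Psi(\hat u_l,\mathbf n_l)$, and its average over axes with density $\rho$ by $\Psi_\rho(\hat u_l)$. Then

$$\Psi_{1+wP_{\mathbf e}}(v)=\text{const}-w\psi P_{\mathbf e}(v),\tag{8}$$

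where $\psi=2K/[n(n+2)]$ in the model (3).

We use the following standard facts [14]. Suppose that a function of $k$ independent variables changes by at most $Cg$ when one of them is changed. Then it is sub-Gaussian with variance parameter $\lesssim g^2k$. If the joint law of the variables is replaced by one with relative entropy $\mathcal K$, its mean changes by

$$\lesssim g\sqrt{k\mathcal K}.\tag{9}$$

We apply (9) to $F$, conditionally on $D$.

Here is the main example. Choose $\tau$ uniformly in $\{1,\dots,n\}$, and draw $k$ axes independently with density $1+wP_{\mathbf e_\tau}$, where $(\mathbf e_\tau)$ is an orthonormal basis and $0\le w\le1$. Let $C_{\tau\tau'}$ be the isotropic average of $P_{\mathbf e_\tau}P_{\mathbf e_{\tau'}}$. These numbers are bounded and sum to zero. The relative entropy is at most the logarithm of the second moment of the density. Hoeffding's lemma then gives, relative to isotropic axes,

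$$\mathcal K\le\ln\Big[n^{-2}\sum_{\tau,\tau'}e^{kw^2C_{\tau\tau'}}\Big]\lesssim(kw^2)^2.\tag{10}$$

Minimizers are selected after a uniformly random translation, so that their law is translation invariant. We call a minimizer *regular* if there is a length $\ell_0$, with $c\ell_0^d\to\infty$ and $\ell_0/L\to0$, such that for a cube $b$ of side $\ell_0$ (a *cell*) with central site $x_b$,

$$\mathbb E\Big[\frac1{|b|}\sum_{x\in b}|u_x-u_{x_b}|+\frac1{c|b|}\sum_{l\in D'\cap b}|\hat u_l-u_{x_b}|\Big]=o(1).\tag{11}$$

Regularity is verified in Sections 4 and 5.

**Lemma 2.** Let $u$ be a regular minimizer, $A$ a union of cells, and $\rho'\ge(1-p)\rho$ a density. Give the axes of $D'\cap A$ the density $\rho'$ by redrawing each, with probability $p$, from $[\rho'-(1-p)\rho]/p$. Averaged over the redrawing, the energy of the unchanged configuration $u$ increases by

$$\sum_{l\in D'\cap A}(\Psi_{\rho'}-\Psi_\rho)(\hat u_l)+p\sum_{l\in D'\cap A}\big[\Psi_\rho(\hat u_l)-\Psi(\hat u_l,\mathbf n_l)\big].\tag{12}$$

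Up to errors with mean absolute value $o(pcg|A|)$, the second sum vanishes and the first equals $c'\sum_{x\in A}(\Psi_{\rho'}-\Psi_\rho)(u_x)$.

*Proof.* Formula (12) is a direct computation. All its summands, including the factor $p$, are bounded and Lipschitz in $\hat u_l$ with constants $\lesssim pg$. By (11) we may replace $\hat u_l$ and $u_x$ by $u_{x_b}$ in each cell.

The number $|D'\cap b|$ has mean $c'|b|\to\infty$ and variance $\lesssim c|b|$. The law of large numbers for $\sum_l\Psi(v,\mathbf n_l)$ holds uniformly in $v$, by the Lipschitz bound and a finite net. So it also holds at the random value $v=u_{x_b}$. ∎

For isotropic $\rho$ the lemma remains true after spins and axes have been rotated together, if the rotation is constant near each cell of $A$.

**Proposition 3.** Suppose that the minimizers of the isotropic system in fields $0<s\le L^{-2}$ are regular. If $\varepsilon/\varepsilon_*\to0$, then $q\to0$.

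*Proof.* Fix $\beta\in(0,1)$ and put $s=\beta L^{-2}$. Let $u$ minimize the isotropic energy with the field $-s\sum_xP_{\mathbf e_1}$, and put $q_s=\mathbb E P_{\mathbf e_1}(u_0)$. Let $F_0$ be the isotropic minimum without field. The energy of $u$ without field is at most $F_0+CsV$.

Tile the lattice, up to a negligible remainder, by cubes of side $R\simeq s^{-1/2}$. Each has a central core of side $R/3$ made of cells. For each cube choose independently an index $\tau$ and a sign. Rotate its spins and axes by the angle $\pm\varphi(x)$ in the plane $(\mathbf e_1,\mathbf e_\tau)$, doing nothing if $\tau=1$. Here $\varphi=\pi/2$ on and near the core, $\varphi=0$ near the faces, and $|\nabla\varphi|\lesssim1/R$. In the reduced model $\alpha_l$ is shifted by $\pm a_l(\varphi)$.

The defect energy is unchanged and the axes remain isotropic and independent. The linear term in the exchange energy cancels between the two signs, so the mean cost is $\lesssim VR^{-2}$.

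Now redraw the axes of $D'$ in each core to the density $1+wP_{\mathbf e_\tau}$, where $w=t(cR^d)^{-1/2}$ and $0<t\le1$. By Lemma 2 and (8), the mean energy falls by $3^{-d}c'\psi w\,(q_s-o(1))V$. Note that $c'\psi w\asymp\sigma R^{-d/2}t$.

On the other hand, (9) and (10) show that the mean minimum for the new axes is at least $\mathbb EF_0-CV\sigma R^{-d/2}t^2$. Comparing the two bounds,

$$q_s\lesssim t+\frac{s+R^{-2}}{\sigma R^{-d/2}t}+o(1)\lesssim\beta^{(4-d)/8}+o(1)\qquad\text{for }t=\beta^{(4-d)/8}.$$

Return to the original system with axis density $\rho$. Each of its ground states satisfies $s\sum_xP_{\mathbf e}(\mathbf S_x)\le F(0)-F(s,\mathbf e)$, where the arguments indicate the field. Passing to isotropic axes means redrawing a fraction $\varepsilon$ of them. By Lemma 1, or directly in the model (3), this changes the mean energies by $O(\varepsilon cg)V+o(L^{-2})V=o(L^{-2})V$. Therefore

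$$\mathbb E[F(0)-F(s,\mathbf e)]\le sV\,(q_s+o(1)).$$

Since $F$ has variance $O(V)$ as $N\to\infty$, the same bound holds for the maximum over any finite net of directions $\mathbf e$. Letting $\beta\to0$ completes the proof. ∎

## 4. X-Y model

Take the distribution of Ref. [3], $\rho\propto n_x^2+(1+\varepsilon')n_y^2$. With angles measured from the $y$ axis it reads

$$\rho=1+\varepsilon\cos2\alpha,\qquad\varepsilon=\frac{\varepsilon'}{2+\varepsilon'}.\tag{13}$$

**Theorem 1.** Consider the phase model (4) with the distribution (13), for $d=2$ or $3$ and arbitrary $K>0$, $0<c\le1$ with $\varepsilon_*\to0$.

(a) If $\varepsilon/\varepsilon_*\to0$, then $q\to0$.

(b) If $\varepsilon/\varepsilon_*\to\infty$, then $V^{-1}\sum_x\cos2\theta_x\to1$.

(c) If $d=2$ and $\varepsilon/\varepsilon_*\to0$, then also $m\to0$.

Parts (a) and (c) hold for every density $\rho\ge1-\varepsilon$.

### 4.1. Rigidity below the Imry-Ma length

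Put $\omega(r)^2=\sigma r^{2-d/2}+\lambda r^2$. For a set $U$, let $\theta^U$ be harmonic in $U$ and equal to $\theta$ outside. Norms $\|\cdot\|_p$ refer to the disorder average.

**Lemma 4.** Let $\theta$ be a minimizer of (7).

(i) $\|\theta_x-\theta_y\|_2\lesssim\omega(|x-y|)$.

Let $Q$ be a cube with centre $x$ and radius $r$, where $4r_0\le r\le L$, and let $y,y'$ lie in its central half.

(ii) For each fixed $p$, $\|\theta_y-\theta^Q_y\|_p\lesssim\omega(r)+o(1)$. The same bound holds for $a_y(\theta)-\theta^Q_y$, conditionally on $y\in D'$.

(iii) There is a random variable $O_Q$ with $\|O_Q\|_2\lesssim\omega(r)$ such that $|\theta^Q_y-\theta_x|\lesssim O_Q$ and $|\theta^Q_y-\theta^Q_{y'}|\lesssim O_Q|y-y'|/r$.

*Proof.* Generate $\rho$ by *marking* each defect of $D'$ with probability $\varepsilon$, the unmarked axes being isotropic. Condition on the positions, the marks and the marked axes.

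For a fixed function $\chi$, shift each unmarked axis to $\alpha_l-a_l(\chi)$, and use $\theta-\chi$ as a trial state for the shifted axes. This gives

$$\langle\nabla\chi,\nabla\theta\rangle\le\tfrac12\|\nabla\chi\|^2+Z_\chi+C\big(\lambda|\operatorname{supp}\chi|+gk_1\big).\tag{14}$$

Here $Z_\chi$ is the old minimum minus the new one, $k$ is the number of defects within distance $r_0$ of the support, and $k_1$ is the number of marked ones among them. The shift preserves the law of these $k$ axes and leaves the others unchanged. By Lemma 1(b), $Z_\chi$ is therefore centred and sub-Gaussian with parameter $\lesssim g^2k$.

(i) Let $\Pi_r$ project on the nonzero Fourier modes with all wave-vector components at most $\pi/r$ in modulus. Its rank is $M\lesssim V/r^d$. The sphere $\|\nabla\chi\|=t$ in its range has a $t/2$-net of at most $5^M$ points. Applying (14) on this net gives

$$\|\nabla\Pi_r\theta\|\le t+\frac{2Y}t,\qquad\|Y\|_2\lesssim\sigma\sqrt{VM}+\lambda V\lesssim\frac{V\omega(r)^2}{r^2}.$$

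Optimizing $t$ yields $\mathbb E\|\nabla\Pi_r\theta\|^2\lesssim V\omega(r)^2/r^2$.

Now decompose $\theta$ into the shells $\Pi_r-\Pi_{2r}$ with dyadic $r\le|x-y|$, and the remaining long waves. By translation invariance, a shell contributes $\lesssim\omega(r)^2$ to $\mathbb E(\theta_x-\theta_y)^2$. The long waves contribute $\lesssim\omega(|x-y|)^2$. The sum over shells is geometric, which proves (i).

(ii) For $U\subset U'$ take $\chi=G_{U'}(y,\cdot)-G_U(y,\cdot)$, a difference of Dirichlet Green functions. Then

$$\langle\nabla\chi,\nabla\theta\rangle=\theta^U_y-\theta^{U'}_y,\qquad\|\nabla\chi\|^2=G_{U'}(y,y)-G_U(y,y).$$

Apply (14) to $\pm t\chi$ and optimize $t$. The conditional $L^p$ norm of $\theta^U_y-\theta_y^{U'}$ is

$$\lesssim\|\nabla\chi\|\,\big(g\sqrt k+gk_1+\lambda|U'|\big)^{1/2}.\tag{15}$$

Use this along the cubes centred at $y$ with radii $r'=r_0,2r_0,\dots$, ending with $Q$. At each step $\|\nabla\chi\|^2\lesssim r'^{\,2-d}$ [13]. Whether or not we condition on $y\in D'$, we have $\|k\|_p\lesssim1+cr'^d$ and $\|k_1\|_p\lesssim1+\varepsilon cr'^d$. Each step thus contributes $\lesssim\omega(r')+\sqrt g\,r'^{\,1-d/2}$.

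The first terms sum to $\lesssim\omega(r)$. By (6), the second terms sum to $\lesssim\sqrt g\ln(1/g)$ for $d=2$ and to $\lesssim\varepsilon_*^{1/12}$ for $d=3$. Both are $o(1)$.

If $r_0\ge2$, the chain starts at $a_y(\theta)$. To start at $\theta_y$ we add a step from $U=\emptyset$. For $r_0=1$ it obeys the bound just given. For $r_0\ge2$ it has $\|\nabla\chi\|^2=G\lesssim1/g$, so (15) is $\lesssim(k+cr_0^d)^{1/2}$. This tends to zero in $L^p$, because $k$ is binomial with mean $\lesssim cr_0^d\to0$.

(iii) Let $O_Q$ be the average of $|\theta_z-\theta_x|$ over the harmonic measure of $\partial Q$ seen from $x$. Its norm is bounded by (i). The other claims follow from the Harnack inequality and the difference estimate for positive harmonic functions [13], applied to the harmonic measure. ∎

*Proof of Theorem 1(a).* Take $\ell_0=\lceil c^{-1/d}\varepsilon_*^{-1/12}\rceil$. Then $c\ell_0^d\to\infty$, $\ell_0/r_0\to\infty$ and $\ell_0/L\to0$. Since $\lambda\lesssim cg$, also $\omega(\ell_0)\to0$. Lemma 4(ii) and (iii) with $r=2\ell_0$ give (11); for the sum over defects, apply the Cauchy-Schwarz inequality to $|D'\cap b|\,O_Q$. So all minimizers of (7) are regular, and Proposition 3 applies. ∎

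### 4.2. Alignment above the threshold

We shall need rotations that depend on the disorder. Their price is their entropy. Write $\alpha^\chi_l=\alpha_l-a_l(\chi)$ for all defects. Let $H_0(\theta;\alpha)$ be the energy (7) without field, and $F_0(\alpha)$ its minimum.

**Lemma 5.** Let the axes be isotropic, let $\theta$ be a minimizer in a field of size $\lambda$, and let $\chi$ be a random function with Shannon entropy $\mathcal H$. Then the relative entropy of $\alpha^\chi$ with respect to isotropic axes, averaged over $D$, is at most $\mathcal H$. Moreover,

$$\mathbb EH_0(\theta-\chi;\alpha^\chi)\le\mathbb EF_0+\mathbb E\|\nabla\chi\|^2+C\sigma\sqrt{V\mathcal H}+C\lambda V.$$

*Proof.* Fix $D$. Conditionally on a value of $\chi$ that has probability $p$, the density of $\alpha^\chi$ is at most $1/p$. Convexity of relative entropy gives the first claim. Next,

$$H_0(\theta-\chi;\alpha^\chi)+H_0(\theta+\chi;\alpha^{-\chi})=2H_0(\theta;\alpha)+\|\nabla\chi\|^2.$$

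The second term on the left is at least $F_0(\alpha^{-\chi})$. By (9) its mean is at least $\mathbb EF_0-C\sigma\sqrt{V\mathcal H}$. Finally, $H_0(\theta;\alpha)\le F_0+C\lambda V$. ∎

*Proof of Theorem 1(b).* Put $\kappa=c'\psi\varepsilon$, so that $\kappa L^2\asymp\varepsilon/\varepsilon_*\to\infty$. Let $F_\varepsilon$ be the minimum for the distribution (13). Let $F_{\varepsilon,\kappa}$ be the minimum after adding $+\kappa\sum_x\cos2\theta_x$.

*Upper bound on $F_\varepsilon$.* Fix a small $\delta$. Let $\theta$ be an isotropic minimizer without field, normalized by $\theta_0\in[0,\pi)$. Put $r=\delta^{4/(4-d)}L$, so that $\omega(r)=\delta$.

On a grid with spacings between $r$ and $2r$, round $\theta$ down to multiples of $\delta$. Let $\chi$ be the multilinear interpolation of these values. By Lemma 4(i), the increments of $\chi/\delta$ between neighbouring nodes are integers with bounded second moments. Hence

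$$\mathcal H\lesssim Vr^{-d},\qquad\mathbb E\|\nabla\chi\|^2\lesssim Vr^{-2}.$$

Lemma 4(i) and (11) also give $\mathbb E\sum_{l\in D'}|a_l(\theta-\chi)|\lesssim cV(\delta+o(1))$.

By Lemma 5, $\theta-\chi$ has mean energy at most $\mathbb EF_0+C_\delta VL^{-2}$ for the axes $\alpha^\chi$. Now redraw each axis of $D'$, with probability $\varepsilon$, from the density $1+\cos2\alpha$. The first sum in (12) is $-\psi\varepsilon\sum_l\cos2a_l(\theta-\chi)$. The second sum is the same as for $(\theta,\alpha)$, so it is $o(\kappa V)$.

This redrawing sends isotropic axes to the distribution (13), and it cannot increase relative entropy. The final axes therefore have relative entropy at most $\mathcal H$ with respect to (13). By (9),

$$\mathbb EF_\varepsilon\le\mathbb EF_0-\kappa V\big(1-C\delta-o(1)\big)+C_\delta VL^{-2}.\tag{16}$$

*Lower bound on $F_{\varepsilon,\kappa}$.* Take a minimizer for $F_{\varepsilon,\kappa}$, which is regular. Apply Lemma 2 with $\rho'=1$ and $p=\min(1,2\varepsilon)$. By (8), making the axes isotropic adds $\kappa\sum_x\cos2\theta_x+o(\kappa V)$ to its defect energy, which reproduces the field term. Hence

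$$\mathbb EF_0\le\mathbb EF_{\varepsilon,\kappa}+o(\kappa V).\tag{17}$$

Every ground state of the original model satisfies $\kappa\sum_x\cos2\theta_x\ge F_{\varepsilon,\kappa}-F_\varepsilon$. By (16), (17) and Lemma 1(a), the mean of the right-hand side is at least $\kappa V(1-C\delta-o(1))$. Let $\delta\to0$. ∎

### 4.3. Magnetization in two dimensions

Part (a) gives only $m^2\le\frac12+o(1)$, since the defects do not distinguish $\mathbf S$ from $-\mathbf S$. To prove (c) we compare the ground state with a twisted one and keep track of their relative sign.

*Proof of Theorem 1(c).* For isotropic axes and the field $-h\sum_x\cos\theta_x$ with $h=\beta L^{-2}$, put

$$\gamma(\beta)=\limsup\frac{\mathbb E[F(0)-F(h)]}{hV},\qquad\gamma_*=\inf_{\beta>0}\gamma(\beta).$$

The last paragraph of the proof of Proposition 3, with this field in place of $s$, shows that the limiting magnetization is at most $\gamma_*$. We must prove that $\gamma_*=0$.

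Fix a small $\delta$. Let $\theta$ be the minimizer in the field $h=\beta L^{-2}$, where $\beta\le1$ will be chosen last. For a square $B$ of side $R$, let $M_B$ be the average of $e^{i\theta}$ over $B$.

*Step 1: $M_B$ is almost real.* Choose $\beta_1$ with $\gamma(\beta_1)\le\gamma_*+\delta$, and put $h_1=\beta_1L^{-2}$. Tile the lattice by squares of side $R$. In each square let $\chi$ equal $\arg M_B$, rounded to a multiple of $\delta$, except in a boundary layer of width $\delta R$ where it falls to zero. Both $\mathcal H$ and $\|\nabla\chi\|^2$ are at most $C_\delta VR^{-2}$.

Use $\theta-\chi$ as a trial state for the axes $\alpha^\chi$ in the field $h_1$. Lemma 5 and (9) give

$$h_1\big(\mathbb E|M_B|-C\delta\big)\le\frac{\mathbb E[F(0)-F(h_1)]}V+C_\delta\big(R^{-2}+\sigma R^{-1}\big)+Ch.$$

Fix $A$ large, and let $AL\le R\le2AL$ and $\beta\le\delta\beta_1$. Then $\mathbb E|M_B|\le\gamma_*+C\delta$.

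On the other hand, $\mathbb E\operatorname{Re}M_B\ge\mathbb E[F(0)-F(h)]/(hV)\ge\gamma_*-\delta$ along a subsequence, to which we pass. Since $(\operatorname{Im}M_B)^2\le2(|M_B|-\operatorname{Re}M_B)$,

$$\mathbb E\operatorname{Re}M_B\ge\gamma_*-\delta,\qquad\mathbb E|\operatorname{Im}M_B|\lesssim\sqrt\delta.\tag{18}$$

*Step 2: a twisted state of almost minimal energy.* Fix one square $B$. Now let $\chi$ be deterministic, equal to $\pi/2$ on the concentric square of side $2R$, and decreasing logarithmically to zero at distance $A'R$. Then $\|\nabla\chi\|^2\lesssim1/\ln A'$.

Let $\tilde\theta$ be the minimizer for the axes $\alpha^\chi$, and put $\theta'=\tilde\theta+\chi$. The pair $(\tilde\theta,\alpha^\chi)$ has the same law as $(\theta,\alpha)$, and $\mathbb E\nabla\tilde\theta=0$ by translation invariance. So, for the original axes, $\theta'$ has the mean excess energy

$$\eta=\mathbb E[H(\theta')-F]\lesssim\frac1{\ln A'}+\beta A^2A'^2.\tag{19}$$

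*Step 3: the two states have the same local axes.* Let $B'\subset B$ be a square of side $\ell$ made of cells, with $\ell/L$ fixed up to rounding. Let $Y$ and $Y'$ be the averages of $e^{2i\theta}$ and $e^{2i\theta'}$ over $B'$.

Redraw the axes in $B'$ to the density $1\pm w\cos(2\alpha-\phi)$, where $w=t(c\ell^2)^{-1/2}$, and call the resulting minima $F_\pm$. For each sign use as a trial state whichever of $\theta,\theta'$ has the lower energy on average over the redrawing. Lemma 2 gives

$$\mathbb E[F_++F_--2F]\le2\eta-c'\psi w\ell^2\Big(\mathbb E\big|\operatorname{Re}\,e^{-i\phi}(Y-Y')\big|-o(1)\Big).$$

By (9) and (10), the left-hand side is at least $-C\sigma\ell t^2$. Since $c'\psi w\ell^2\asymp t\sigma\ell=t\ell/L$, taking $\phi=0$ and $\phi=\pi/2$ yields

$$\mathbb E|Y-Y'|\lesssim t+\frac{\eta L}{t\ell}+o(1).\tag{20}$$

*Step 4: their relative sign is constant.* Take a small $\zeta$, put $r\simeq\zeta L$ and $\ell\simeq\zeta^4L$, and choose $R$ to be a multiple of $\ell$. Divide $B$ into $\lesssim A^2\zeta^{-8}$ blocks of side $\ell$. Choose $\lesssim A^2\zeta^{-2}$ squares $Q$ of radius $r$ such that each pair of adjacent blocks lies in the central half of one of them. Here $\omega(r)^2\lesssim\zeta$.

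By Lemma 4(ii) with $p=20$, the probability that the average of $|\theta-\theta^Q|$ exceeds $\delta$ on some pair is

$$\lesssim A^2\zeta^{-8}\delta^{-20}\big(\zeta^{10}+o(1)\big).$$

By Lemma 4(iii), the probability that $\theta^Q$ varies by more than $\delta$ on some pair is $\lesssim A^2\zeta^{-2}\zeta^3/\delta$.

Fix $\zeta$ so small that both probabilities are eventually below $\delta$. The same bounds hold for $\theta'$, which equals $\tilde\theta+\pi/2$ on $B$. Outside these events each of $\theta,\theta'$ deviates from its block mean by $\lesssim\delta$ on average over each block, and the means of adjacent blocks differ by $\lesssim\delta$.

Next choose $t$ small, then $A'$ large, then $\beta$ small. By (19) and (20) we can arrange that $|Y-Y'|\le\delta$ in all blocks, with probability at least $1-\delta$.

With probability $1-C\delta$, each block mean of $\theta-\theta'$ is therefore within $C\delta$ of a multiple of $\pi$. The multiple is the same for adjacent blocks, and hence throughout $B$. So $M_B$ is within $C\delta$ of $\pm i\tilde M_B$, where $\tilde M_B$ is the average of $e^{i\tilde\theta}$ and has the same law as $M_B$. Consequently

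$$\mathbb E|\operatorname{Re}M_B|\le\mathbb E|\operatorname{Im}M_B|+C\delta.$$

Together with (18) this gives $\gamma_*\lesssim\sqrt\delta$. Hence $\gamma_*=0$. ∎

For $c=K=10^{-2}$, formula (2) gives $\varepsilon_*\approx10^{-8}$ for $d=3$ and $\varepsilon_*\approx10^{-2}$ for $d=2$. This agrees with Ref. [3] within the numerical factor allowed there.

The estimate (1) fails, however, when $K\gg1$ for $d=3$ and when $K\ln(e/c)\gg1$ for $d=2$. In two dimensions, for any fixed $K>0$ and $\varepsilon>0$, sufficiently dilute defects align the spins with the global easy axis, even if $\varepsilon\ll K$.

## 5. Heisenberg model

For weak defects the disordered side does not require the phase description. The following theorem includes the Heisenberg model with the distribution $\rho\propto1+\varepsilon'n_z^2$ of Ref. [3], for either sign of $\varepsilon'$, with $\varepsilon=|\varepsilon'|$. It also includes the X-Y model with vortices.

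**Theorem 2.** Consider the model (3) with any $n\ge2$ and any density $\rho\ge1-\varepsilon$. Then $q\to0$ in each of the following cases:

- $d=3$, $K\to0$ and $\varepsilon/(cK^3)\to0$;
- $d=2$, $K\ln(e/c)\to0$ and $\varepsilon/K\to0$.

*Proof.* Here $g/K\to1$. By Proposition 3 it suffices to prove that an isotropic minimizer in a field $s\le L^{-2}$ is regular. Put $\Gamma=\ln L$ for $d=2$ and $\Gamma=1$ for $d=3$. The hypotheses imply $K\Gamma\to0$.

Define the matrices $U_x=K\mathbf 1_{x\in D}(\mathbf n_x\mathbf n_x^T-I/n)$. They are independent and centred, with $\mathbb E|U_x|^2\lesssim\sigma^2$. Comparison with a uniform configuration gives

$$\tfrac12\mathbb E\|\nabla\mathbf S\|^2\le\mathbb E\sum_x\mathbf S_x\cdot U_x\mathbf S_x+CsV.$$

Split $U$ at the wave number $1/L$. The long waves contribute $\lesssim V\sigma L^{-d/2}=VL^{-2}$. The short waves have mean square $H^{-1}$ norm $\lesssim V\sigma^2\Gamma$, and $\|\nabla(\mathbf S\mathbf S^T)\|\le2\|\nabla\mathbf S\|$. They therefore contribute $\lesssim(V\sigma^2\Gamma\,\mathbb E\|\nabla\mathbf S\|^2)^{1/2}$. Since $L^{-2}\le\sigma^2$, it follows that $\mathbb E\|\nabla\mathbf S\|^2\lesssim V\sigma^2\Gamma$.

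Choose $\ell_0$ with $c\ell_0^d\simeq(K\Gamma)^{-1}$. Then $c\ell_0^d\to\infty$, and $\ell_0/L\to0$ by (5). The effective resistance between any two sites of a cell is $\lesssim\Gamma$. So $|\mathbf S_x-\mathbf S_y|^2$ is at most $C\Gamma$ times the exchange energy of the cell, and

$$\mathbb E\max_{x,y\in b}|\mathbf S_x-\mathbf S_y|^2\lesssim\ell_0^d\sigma^2\Gamma^2\asymp K\Gamma\to0.$$

This proves (11). ∎

## 6. Conclusion

In the phase description of the X-Y model, the limiting degree of anisotropy is of order $[1/K+\ln(e/c)]^{-1}$ in two dimensions and $c\min(K,1)^3$ in three. The quadrupolar order parameter passes from 0 to 1 at this scale, with no logarithmic gap between the two bounds. In two dimensions the magnetization also tends to zero below it.

For weak defects the scale found in Ref. [3] as a necessary condition is also sufficient for the loss of quadrupolar order, in every lattice $O(n)$ model. For strong defects, and for very dilute ones in two dimensions, the X-Y result shows that $K$ must be replaced by the screened strength $g$.

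The results concern ground states and are asymptotic in $\varepsilon_*$ and $\varepsilon/\varepsilon_*$. They do not show that the order parameter is exactly zero on an interval of $\varepsilon$. In three dimensions the renormalization group suggests that a small residual order survives [8].

Three further questions are not settled here:

- a nonzero spontaneous magnetization above the threshold, where we prove only alignment with the easy axis;
- the ordered side for the model (3);
- the vanishing of $m$ in three dimensions, where our results give only $m^2\le1/n+o(1)$.

## References

1. Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).
2. R. Harris, M. Plischke, and M.J. Zuckermann, Phys. Rev. Lett. **31**, 160 (1973).
3. A.A. Berzin, A.I. Morosov, and A.S. Sigov, arXiv:1604.00957.
4. A.A. Berzin, A.I. Morosov, and A.S. Sigov, arXiv:1912.10444.
5. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
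6. P. Dario, M. Harel, and R. Peled, arXiv:2101.01711.
7. N. Crawford and W.M. Ruszel, arXiv:2111.00241.
8. T. Emig and T. Nattermann, Eur. Phys. J. B **8**, 525 (1999); T. Nattermann, T. Emig, and S. Bogner, J. Phys. IV France **9**, Pr10-11 (1999).
9. J. Okamoto and A.J. Millis, arXiv:1412.3965.
10. B. Dembin, D. Elboim, D. Hadas, and R. Peled, arXiv:2401.06768.
11. G. Giacomin and F.L. Toninelli, arXiv:math/0506431; F. Caravenna and F. den Hollander, arXiv:1306.3449.
12. C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).
13. G.F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
14. S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).
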